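\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\bbA{\mathbb A}
\newcommand\bbC{\mathbb C}
\newcommand\dd{\mathrm d}
\newcommand\rt{\mathrm t}
\newcommand\rn{\mathrm n}
\newcommand\GC{\Gamma_{\mathrm C}}
\newcommand\GD{\Gamma_{\mathrm D}}
\newcommand\GN{\Gamma_{\mathrm N}}
\newcommand\uD{u_{\mathrm D}}
\newcommand\JUMP[1]{[\![#1]\!]}
\newcommand\RE{\operatorname{Re}}
\newcommand\IM{\operatorname{Im}}
\newcommand\weakto{\rightharpoonup}
\newcommand\vs{\varsigma}

\begin{document}

\title{Brittle delamination at mixed mode as the limit of adhesive contact}
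\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two isotropic elastic bodies in plane strain are in Signorini contact along a
straight interface. They are glued by a brittle adhesive whose fracture energy
$a(\psi)$ depends on the mixity of Mode I (opening) and Mode II (shearing). We
identify the limit of the quasistatic, non-associative debonding process as the
stiffness $k$ of the adhesive tends to infinity. The limit obeys Griffith's
criterion with the toughness $a(\min\{|\psi+\gamma|,\pi/2\})$. Here $\psi$ is
the phase angle of the stress-intensity factors, $\gamma=\lim\pi^{-1}\beta\log
k$, and $\beta$ is the Dundurs mismatch parameter. For $\beta=0$ this is the
criterion of Hutchinson and Suo. For each fixed $\beta\ne0$ the sensitivity to
the mode is lost, and the toughness is that of pure Mode II under every load.
The intermediate scaling produces Rice's shifted phase angle. We also prove,
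without assumptions on the contact set, that for $\beta\neq0$ an interface
crack is closed near every tip that releases energy.

\noindent{\bf AMS Subject Classification}: 74R10; 74M15; 35J86; 35B25.

\noindent{\bf Key words:} Adhesive contact; brittle limit; mode mixity;
interface crack; Griffith's criterion; rate-independent processes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Glued joints, coatings and laminates often fail along their interfaces. The
energy spent on this depends on how the interface is loaded: shearing (Mode II)
may cost several times more than opening (Mode I). Engineers describe the effect
by a fracture energy $a(\psi)$, where the \emph{mode-mixity angle} $\psi$ runs
from $0$ in Mode I to $\pi/2$ in Mode II. The customary law, see Hutchinson and
Suo \cite{HS}, is
\begin{equation}\label{HSlaw}
a(\psi)=a_{\rm I}\big(1+\tan^2((1{-}\lambda)\psi)\big),\qquad 0<\lambda\le1 .
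\end{equation}

Such a law enters two kinds of models. In \emph{adhesive contact}
\cite{TMGP,RR}, the interface is a layer of springs of stiffness $k$. A spring
breaks when its energy reaches $a(\psi)$, and $\psi$ is read off from its own
elongation. In \emph{brittle delamination} \cite{HS}, the bond is perfect. A
crack advances when the energy release rate $G$ reaches $a(\psi)$, and $\psi$ is
read off from the singularity at the tip. One expects the second model to be the
limit of the first as $k\to\infty$. In this article we determine that limit in
plane strain.

The brittle model has a well-known ambiguity. If the Dundurs parameter $\beta$
of the two materials is not zero, the singularity of an open crack oscillates
\cite{Wil,Eng}. Its phase angle then has no limit at the tip, and the crack
faces overlap. Rice \cite{Rice} proposed to measure the angle at a reference
distance from the tip, which has to be chosen. Comninou \cite{Com} imposed
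unilateral contact and found solutions that are closed near the tip, hence in
pure Mode II. The two remedies lead to very different values of the toughness.

The mathematical analysis of mixity-sensitive adhesive contact was begun by
Rossi and Roub\'\i\v cek \cite{RR}. They proved existence for a
thermo-visco-elastic model with hyperstresses, and pointed to the brittle
counterpart as particularly difficult. Simple visco-elastic materials were
treated in \cite{KPR}, while \cite{PMR} records that the purely elastic variant
lacks a mathematical justification. The passages to brittle models that we know
of concern a toughness independent of the mode. They deal with globally
minimizing evolutions \cite{RSZ,Riva} or with semistable solutions under a
perimeter regularization \cite{RT}. Stationary cracks in spring-type interfaces
have been studied by integral equations \cite{Len,AAKM}. From that literature
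come the logarithmic singularity at the tip and the link between the energy of
the last spring and the energy release rate. For a perfect bond with contact,
tip expansions are derived in \cite{Aud,IKT} once the state of the faces near
the tip is specified. To our knowledge, no mixed-mode Griffith criterion has
been rigorously derived from an adhesive model.

Our main result, Theorem \ref{th-main}, allows the elastic moduli to vary with
$k$. It states that the debonding process converges to an evolution governed by
Griffith's criterion with the toughness
\begin{equation}\label{tough}
a^\gamma(\psi):=a\big(\min\{|\psi+\gamma|,\tfrac\pi2\}\big),\qquad\text{where}\quad
\gamma:=\lim_{k\to\infty}\frac{\beta_k}{\pi}\log k\in[-\infty,+\infty].
\end{equation}
Here $\psi\in[-\frac\pi2,\frac\pi2]$ is the signed phase angle of the
stress-intensity factors of the limit problem. Every convergent sequence of
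isotropic moduli has a subsequence for which $\gamma$ exists, so \eqref{tough}
lists all the possible limits. The three classical descriptions of an interface
crack appear as its three regimes, see Table~\ref{table}. In particular, for two
fixed materials with $\beta\neq0$, however small, the expectation above fails in
its naive form. The limit is insensitive to the mode, and the interface has its
Mode II toughness even under pure tension.

\begin{table}[ht]
\begin{tabular}{|l|c|c|l|}
\hline
mismatch & $\gamma$ & limit toughness & classical counterpart\\
\hline\hline
$\beta_k=0$ & $0$ & $a(|\psi|)$ & Hutchinson--Suo\\
\hline
$\beta_k\sim\pi\gamma/\log k$ & finite & $a(\min\{|\psi+\gamma|,\frac\pi2\})$ &
Rice, reference distance $1/k$\\
\hline
$\beta_k=\beta\ne0$ & $\pm\infty$ & $a(\frac\pi2)$ & Comninou\\
\hline
\end{tabular}
\medskip
\caption{The regimes of the brittle limit.}\label{table}
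\end{table}

There are three difficulties. First, the flow rule is non-associative, so
convergence of energies does not identify the limit. The mode angle is decided
in a zone of length $1/k$ at the tip, and it must be computed there. Second, the
contact set is unknown, and for $\beta\neq0$ the problem is a coupled system.
We obtain the sharp growth of brittle solutions from a complex form of the
$J$-integral and the Phragm\'en--Lindel\"of principle. We then follow the
stress-intensity factors from scale to scale by Bueckner's weight function
\cite{Bue}. They rotate until the contact constraint stops them. Third, the
adhesive may break anywhere, so we must prove that it breaks only next to
existing tips and leaves no islands behind. This requires pointwise estimates
for the derivative of the displacement jump.

The paper is organized as follows. Section~\ref{sec-model} presents the adhesive
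model and its semi-implicit discretization. In Section~\ref{sec-trans} we
transform the problem into one for harmonic functions and define Griffith
solutions. The main result is stated in Section~\ref{sec-main}.
Section~\ref{sec-tip} contains the local analysis, Section~\ref{sec-step} applies
it to one step of the scheme, and Section~\ref{sec-proof} carries out the passage
to the limit.

\section{The model and its derivation}\label{sec-model}

We write points of the plane as $(x,y)$ or $\zeta=x+iy$. The bodies occupy
bounded Lipschitz domains $\Omega_\pm\subset\{\pm y>0\}$ with
$\partial\Omega_+\cap\partial\Omega_-=[0,L]\times\{0\}$. We identify the contact
line $\GC=(0,L)\times\{0\}$ with $(0,L)$, and assume that
$\Omega:=\Omega_+\cup\GC\cup\Omega_-$ is open. The rest of the boundary splits
into a Dirichlet part $\GD$ and a Neumann part $\GN$. The subscripts $\rt$ and
$\rn$ denote the $x$- and the $y$-component of a vector, and
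$\mathbf e_\rn=(0,1)$. We use the following notation:

\medskip
\noindent\begin{minipage}[t]{0.49\linewidth}\small
$u:\Omega{\setminus}\GC\to\R^2$ displacement,\\
$e(u)$ small strain tensor,\\
$\JUMP u=u|_{\Omega_+}-u|_{\Omega_-}$ jump across $\GC$,\\
$\tau=\bbC e(u)\mathbf e_\rn$ traction on $\GC$,\\
$z:\GC\to[0,1]$ delamination variable,
\end{minipage}
\begin{minipage}[t]{0.49\linewidth}\small
$\mu_\pm>0$ shear moduli,\\
$\varkappa_\pm>1$ Kolosov constants,\\
$k\bbA=k\operatorname{diag}(\kappa_\rt,\kappa_\rn)$ stiffness of the adhesive,\\
$a$ fracture energy,\\
$\uD$, $f$ boundary displacement and traction.
\end{minipage}
\medskip

\noindent
Here $\kappa_\rt,\kappa_\rn>0$. In $\Omega_\pm$ the elasticity tensor is
$\bbC e=2\mu_\pm e+\mu_\pm\frac{3-\varkappa_\pm}{\varkappa_\pm-1}
(\operatorname{tr}e)\mathbb I$, which is the general positive definite isotropic
tensor in the plane. We set
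\begin{equation}\label{dundurs}
c_\pm:=\frac{\varkappa_\pm}{2\mu_\pm}+\frac1{2\mu_\mp},\qquad
m:=\frac{c_++c_-}{2c_+c_-},\qquad
\beta:=\frac{c_--c_+}{c_-+c_+}\in(-1,1).
\end{equation}
Thus $\beta$ is the second Dundurs parameter. For $v\in\R^2$ with $v_\rn\geq0$,
the mode-mixity angle and the \emph{failure index} are
\begin{equation}\label{index}
\psi_{\rm G}(v):=\arctan\sqrt{\frac{\kappa_\rt v_\rt^2}{\kappa_\rn v_\rn^2}}
\in[0,\tfrac\pi2],\qquad
d(v):=\frac{\frac12\bbA v\cdot v}{a(\psi_{\rm G}(v))},\qquad d(0):=0 .
\end{equation}

\medskip\noindent\textbf{Classical formulation.}
For $t\in[0,T]$ we consider
\begin{subequations}\label{system}
\begin{align}
&\operatorname{div}\bbC e(u)=0&&\text{in }\Omega_\pm,\\
&u=\uD\ \text{ on }\GD,\qquad \bbC e(u)\mathbf n=f&&\text{on }\GN,\\
&\JUMP\tau=0,\qquad \tau_\rt=kz\kappa_\rt\JUMP u_\rt&&\text{on }\GC,\\
&\JUMP u_\rn\ge0,\quad \tau_\rn\le kz\kappa_\rn\JUMP u_\rn,\quad
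(\tau_\rn-kz\kappa_\rn\JUMP u_\rn)\JUMP u_\rn=0&&\text{on }\GC,\\
&\dot z\le0,\quad d(\sqrt k\JUMP u)\le1\text{ where }z>0,\quad
\dot z=0\text{ where }d(\sqrt k\JUMP u)<1&&\text{on }\GC,\label{flow}
\end{align}
\end{subequations}
with $\mathbf n$ the outer normal. This is the model of \cite{RR} for simple,
purely elastic, isothermal bodies without inertia, with a constant stored part
$a_0$ of the fracture energy. It is also known as the linear elastic--brittle
interface model \cite{TMGP}. Initially $z$ is the characteristic function of
\begin{equation}\label{Z0}
Z_0=I_1^0\cup\dots\cup I_J^0,\qquad I_j^0\subset\GC\ \text{ disjoint compact
intervals of positive length.}
\end{equation}

Conditions (\ref{system}a--d) say that $u(t)$ minimizes
\[
\Phi_k(t,u,z):=\Phi(t,u)+\frac k2\int_{\GC}z\bbA\JUMP u\cdot\JUMP u\,\dd x,\qquad
\Phi(t,u):=\frac12\int_{\Omega\setminus\GC}\bbC e(u){:}e(u)-\int_{\GN}f(t)\cdot u,
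\]
over $\mathcal U(t):=\{u\in H^1(\Omega{\setminus}\GC;\R^2):\ u=\uD(t)\text{ on
}\GD,\ \JUMP u_\rn\ge0\}$. Under the assumptions of Section~\ref{sec-main} the
minimizer exists and is unique, by Korn's inequality. We call it the
\emph{adhesive equilibrium} for $(t,z)$, or for $(t,Z)$ if $z=1_Z$. Its jump is
continuous near $Z_0$, see Lemma~\ref{lem-reg}.

\medskip\noindent\textbf{Semi-implicit time discretization.}
As in \cite{RR,KPR}, we compute $u$ with the old value of $z$ and then update $z$.

\begin{problem}\label{scheme}
Given $k$ and an accuracy $h>0$, an \emph{incremental evolution} is a finite
sequence $(t^l,Z^l)_{l=0}^{l_*}$ with $t^0=0$, $t^{l_*}=T$, $Z^0=Z_0$ and the
following properties. If $u^l$ is the adhesive equilibrium for $(t^l,Z^l)$ and
$d^l:=d(\sqrt k\JUMP{u^l})$, then for $l<l_*$
\begin{subequations}\label{incr}
\begin{align}
&Z^{l+1}=\{x\in Z^l:\ d^l(x)\le1\},\qquad 0\le t^{l+1}-t^l\le h,\label{incr1}\\
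&t^{l+1}-t^l\le h/k\qquad\text{if $d^l>1+h$ somewhere on $Z^l$.}\label{incr2}
\end{align}
\end{subequations}
\end{problem}

Any equidistant partition with step at most $h/k$ yields an incremental
evolution, for $k\geq1$. The definition also covers the usual practice of
iterating at frozen time until the criterion holds up to a tolerance. Condition
\eqref{incr2} gives the crack enough steps to follow the load, since it typically
advances by a length of order $1/k$ in one step. No structure is imposed on the
closed sets $Z^l$.

\section{Harmonic transformation and Griffith solution}\label{sec-trans}

Fix an open rectangle $D$, symmetric about the $x$-axis, with $Z_0\subset D$ and
$\overline D\subset\Omega$. For a set $B$ we write $B^\pm=B\cap\{\pm y>0\}$, and
$B_R$ is the disc of radius $R$ about the origin. For a harmonic
$V=(V_\rt,V_\rn)$ of class $H^1$ above the axis, with trace $v$, put
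\[
\sigma(V):=\big(\partial_yV_\rt-\beta\partial_xV_\rn,\
\partial_yV_\rn+\beta\partial_xV_\rt\big)\big|_{y=0}\in H^{-1/2}_{\rm loc}.
\]
The precise meaning is that, for $\phi\in H^1$ vanishing near the rest of the
boundary,
\begin{equation}\label{weak}
-\langle\sigma(V),\phi\rangle=\int_{y>0}(\nabla V+\beta\operatorname{cof}\nabla V)
{:}\nabla\phi .
\end{equation}
Note that $(\nabla V+\beta\operatorname{cof}\nabla V){:}\nabla V\ge(1-|\beta|)
|\nabla V|^2$. The next lemma is a local form of the classical continuation of
complex potentials across an interface \cite{Mus,Eng,Rice}.

\begin{lemma}[Harmonic transformation]\label{lem-trans}
Let $u\in H^1(\Omega{\setminus}\GC;\R^2)$ satisfy $\operatorname{div}\bbC e(u)=0$
in $\Omega_\pm$ and $\JUMP\tau=0$. Then there is a harmonic $V[u]\in
H^1(D^+;\R^2)$ with
\[
V[u]=\JUMP u,\qquad m\,\sigma(V[u])=\tau\qquad\text{on }D\cap\GC .
\]
The map $u\mapsto V[u]$ is linear and bounded, locally uniformly in the moduli.
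If the moduli converge and $u_k\weakto u$, then $V[u_k]\weakto V[u]$.
\end{lemma}

\begin{proof}
In each half of a slightly larger rectangle, the Kolosov--Muskhelishvili formulas
\cite{Mus} provide holomorphic $\varphi=\varphi_\pm$ and $\omega=\omega_\pm$ with
\[
2\mu(u_\rt+iu_\rn)=\varkappa\varphi-\overline\omega-2iy\overline{\varphi'},
\qquad
\tau_\rt+i\tau_\rn=i\partial_xS,\quad
S:=\varphi+\overline\omega+2iy\overline{\varphi'} .
\]
(The usual second potential is $\omega-\zeta\varphi'$.) Since
$2\mu\partial_\zeta(u_\rt+iu_\rn)=\varkappa\varphi'-\overline{\varphi'}$ and
$\varkappa>1$, we have $\varphi'\in L^2$. Cauchy's estimate gives $y\varphi''\in
L^2(D^\pm)$. Hence $y\overline{\varphi'}\in H^1(D^\pm)$ has zero trace on the
axis, and $\omega\in H^1(D^\pm)$. Replacing $(\varphi,\omega)$ by
$(\varphi+c,\omega+\varkappa\overline c)$ keeps $u$ and adds $(1+\varkappa)c$ to
$S$. As $\JUMP\tau=0$, we may therefore assume $\JUMP S=0$.

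The function $g(\zeta):=\varphi_\pm(\zeta)-\overline{\omega_\mp(\overline\zeta)}$,
$\zeta\in D^\pm$, then has no jump and is holomorphic in $D$. On the axis,
\[
S=\varphi_++\varphi_--g,\qquad
\JUMP{u_\rt+iu_\rn}=c_+\varphi_+-c_-\varphi_-+c_0g,\qquad
c_0:=\tfrac1{2\mu_+}-\tfrac1{2\mu_-}.
\]
Let $b_++b_-=-1$ and $c_+b_+-c_-b_-=c_0$. Put $P_\pm:=\varphi_\pm+b_\pm g$ and
$V_\rt+iV_\rn:=c_+P_+(\zeta)-c_-P_-(\overline\zeta)$. This function is harmonic
and has the required trace. Moreover $S=P_++P_-$ on the axis, and by
\eqref{dundurs}
\[
(\partial_y+i\beta\partial_x)(V_\rt+iV_\rn)
=ic_+(1{+}\beta)P_+'+ic_-(1{-}\beta)P_-'=\tfrac im(P_+'+P_-').
\]
Thus $m\sigma(V)=\tau$. Finally, $\nabla V(\zeta)$ is a linear combination of
$\nabla u$ and $y\nabla^2u$ at $\zeta$ and $\overline\zeta$, with coefficients
continuous in the moduli. Together with the bounds above and the trace of $V$,
this gives the last two assertions.
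\end{proof}

If $u$ is an adhesive equilibrium, then $V=V[u]$ solves the \emph{local problem}
\begin{equation}\label{local}
\Delta V=0\ \text{ for }y>0,\qquad
\sigma(V)=zqv-p\,\mathbf e_\rn,\quad v_\rn\ge0,\quad p\ge0,\quad pv_\rn=0
\ \text{ for }y=0,
\end{equation}
with $q=\operatorname{diag}(q_\rt,q_\rn)=k\bbA/m$. The normalized contact pressure
$p$ belongs to $H^{-1/2}_{\rm loc}$, and $pv_\rn=0$ means $\langle p,\eta
v_\rn\rangle=0$ for all test functions $\eta$. The rescaled function $\sqrt
k\,V(x_0+\cdot/k)$ solves \eqref{local} with $q=\bbA/m$. Also, the problem is
invariant under
\begin{equation}\label{mirror}
V(x,y)\mapsto(-V_\rt,V_\rn)(-x,y),\qquad z(x)\mapsto z(-x).
\end{equation}

\medskip\noindent\textbf{The brittle problem.}
Let $\mathcal S$ be the set of vectors $s=(s_j^-,s_j^+)_{j=1}^J$ with $s_j^-\le
s_j^+$ and $[s_j^-,s_j^+]\subset I_j^0$. Put $Z(s):=\bigcup_j[s_j^-,s_j^+]$, and
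define $s_0$ by $Z(s_0)=Z_0$. The \emph{brittle equilibrium} $u(t,s)$ minimizes
$\Phi(t,\cdot)$ among all $u\in\mathcal U(t)$ with $\JUMP u=0$ a.e.\ on $Z(s)$.
The minimum is denoted by $\mathcal E(t,s)$. The tips $s_j^\pm$ are called
\emph{active} if $s_j^-<s_j^+$.

\begin{proposition}[Stress-intensity factors]\label{prop-K}
Let $v=\JUMP{u(t,s)}$. At active tips the limits
\[
K_j^\pm(t,s):=\lim_{r\downarrow0}r^{-1/2}(\mp v_\rt,v_\rn)(s_j^\pm\pm r)
\]
exist and depend continuously on $(t,s)$. The energy release rates are
\begin{equation}\label{irwin}
G_j^\pm:=\pm\frac{\partial\mathcal E}{\partial s_j^\pm}=\frac{\pi m}8|K_j^\pm|^2 .
\end{equation}
If $\beta\ne0$, then $K=K_j^\pm$ satisfies $K_\rn=0$ and $\beta K_\rt\ge0$. If in
addition $K\ne0$, the crack faces are in contact on an interval adjacent to the
tip.
\end{proposition}

The proof is given at the end of Section~\ref{sec-step}. Since $K_\rn\ge0$, we can
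write $K_j^\pm=|K_j^\pm|(\sin\psi_j^\pm,\cos\psi_j^\pm)$ with
$|\psi_j^\pm|\le\frac\pi2$; for $K_j^\pm=0$ the angle is irrelevant. For identical
materials, $K$ is a multiple of the classical pair $(K_{\rm II},K_{\rm I})$ and
\eqref{irwin} is Irwin's formula.

\begin{definition}[Griffith solution]\label{def-G}
A \emph{Griffith solution with toughness $a^\gamma$} is a continuous curve
$(t,s):[0,\vs_*]\to[0,T]\times\mathcal S$ with the following properties.
\begin{itemize}
\item[(i)] Irreversibility: $t$, $s_j^-$ and $-s_j^+$ are nondecreasing,
$t(\vs)+|s(\vs)-s_0|_{\ell^1}=\vs$, and $t(\vs_*)=T$.
\item[(ii)] Activation: if $G_j^\pm<a^\gamma(\psi_j^\pm)$ at an active tip for the
parameter $\vs$, then $s_j^\pm$ is constant near $\vs$.
\item[(iii)] Stability: if $G_j^\pm>a^\gamma(\psi_j^\pm)$ at an active tip for the
parameter $\vs$, then $t$ is constant near $\vs$.
\end{itemize}
\end{definition}

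\begin{remark}
The curve is Lipschitz by (i). Wherever $t'>0$, (ii) and (iii) give Griffith's
conditions $G\le a^\gamma(\psi)$ and $(G-a^\gamma(\psi))s'=0$ at each active tip.
Intervals on which $t$ is constant describe unstable growth. By (ii), a tip never
crosses a region where it is subcritical. This is the parametrized form \cite{EM}
of the solution concepts used in \cite{KMZ,NO} for a toughness independent of the
mode.
\end{remark}

\section{Main result}\label{sec-main}

\noindent\textbf{Assumptions.}
Besides \eqref{Z0}, we suppose that
\begin{subequations}\label{ass}
\begin{align}
&\GD\cap\partial\Omega_+\text{ and }\GD\cap\partial\Omega_-\text{ have positive
length},\\
&\uD\in C([0,T];H^1(\Omega;\R^2)),\qquad f\in C([0,T];L^2(\GN;\R^2)),\\
&a:[0,\tfrac\pi2]\to(0,+\infty)\text{ is Lipschitz},\label{ass-a1}\\
&a(\psi)\sin^2\psi\text{ is nondecreasing and }a(\psi)\cos^2\psi\text{ is
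nonincreasing}.\label{ass-a2}
\end{align}
The stiffness $k$ runs through a sequence tending to infinity. The adhesive
problem with stiffness $k$ has isotropic moduli $\bbC_k$, with constants
$m_k,\beta_k$, and
\begin{equation}\label{ass-C}
\bbC_k\to\bbC,\qquad \frac{\beta_k}\pi\log k\to\gamma\in[-\infty,+\infty].
\end{equation}
\end{subequations}
The limit $\bbC$ is positive definite and is used in the brittle problem.

\begin{remark}\label{rem-ass}
Condition \eqref{ass-a2} says that, along the failure curve, more shear never
permits more opening. It holds for \eqref{HSlaw}, because
$(1{-}\lambda)\tan((1{-}\lambda)\psi)\le\tan\psi$. From
\[
d(v)=\frac{\kappa_\rt v_\rt^2}{2a(\psi_{\rm G})\sin^2\psi_{\rm G}}
=\frac{\kappa_\rn v_\rn^2}{2a(\psi_{\rm G})\cos^2\psi_{\rm G}}
\]
and (\ref{ass}c,d) we see that $\sqrt{d(v)}=N(|v_\rt|,v_\rn)$, where $N$ is
Lipschitz, positively $1$-homogeneous, and nondecreasing in each variable.
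\end{remark}

\begin{theorem}[The brittle limit]\label{th-main}
Assume \eqref{Z0} and \eqref{ass}. For every $k$, let $(t_k^l,Z_k^l)_l$ be an
incremental evolution with accuracy $h_k$, where $h_k\to0$. Then there are
$\delta_k\to0$ and $s_k^l\in\mathcal S$ such that the following holds.
\begin{itemize}
\item[(i)] $Z_k^l\subset Z(s_k^l)$, and every component of $Z(s_k^l)$ of length at
least $\delta_k$ is contained in $Z_k^l$.
\item[(ii)] Consider the polygons through the points $(t_k^l,s_k^l)$, parametrized
by $\ell^1$-length and extended as constants after their end. They are
relatively compact for uniform convergence. Every cluster point $(t,s)$ is a
Griffith solution with the toughness $a^\gamma$ from \eqref{tough}.
\item[(iii)] Along a convergent subsequence, if the parameters of the nodes $l_k$
tend to $\vs$, then $u_k^{l_k}\to u(t(\vs),s(\vs))$ strongly in
$H^1(\Omega{\setminus}\GC;\R^2)$, and the energy stored in the adhesive tends to
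zero.
\end{itemize}
In particular, for fixed materials the limit toughness is $a(|\psi|)$ if
$\beta=0$, and it is the constant $a(\frac\pi2)$ if $\beta\ne0$.
\end{theorem}

No relation between $h_k$ and $k$ is required. Hence one may also pass to
continuous time first. For an incremental evolution put $z_h(t):=1_{Z^l}$, where
$l$ is the last index with $t^l\le t$.

\begin{corollary}[Time-continuous solutions]\label{cor}
For fixed $k$ and $h\to0$, a subsequence of $z_h(t)$ converges weakly* in
$L^\infty(\GC)$, for every $t$, to a nonincreasing $z_k(t)$. Let $u_k(t)$ be the
adhesive equilibrium for $(t,z_k(t))$, and $d_k:=d(\sqrt k\JUMP{u_k})$. At all but
countably many $t$, the flow rule \eqref{flow} holds in this sense: $z_k(t)=0$
a.e.\ where $d_k(t,\cdot)>1$, and $z_k$ is independent of time near each point
$(t,x)$ with $d_k(t,x)<1$.

For any sequence of such solutions there are a subsequence $k\to\infty$ and a
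Griffith solution with toughness $a^\gamma$ such that, for a.a.\ $t$, we have
$z_k(t)\to1_{Z(s(\vs))}$ in $L^1(\GC)$, where $t(\vs)=t$.
\end{corollary}

\begin{remark}[The limits $k\to\infty$ and $\beta\to0$ do not commute]
Let $\uD$ and $f$ be proportional to $t$. Then $G_j^\pm$ is proportional to $t^2$
and $\psi_j^\pm$ does not depend on $t$. By Definition~\ref{def-G}, growth starts
at
\[
t_*=\min_{j,\pm}\big(a^\gamma(\psi_j^\pm)/G_j^\pm(1,s_0)\big)^{1/2},
\]
provided $t_*<T$. For identical materials with geometry and loads symmetric about
the interface, $\psi_j^\pm=0$ and the toughness is $a(0)$. Now perturb the moduli
slightly so that $\beta\ne0$. The rates $G_j^\pm$ change only slightly, by the
convergence $g_k\to g$ established before Lemma~\ref{lem-blow}, but the toughness
becomes $a(\frac\pi2)$. So the critical load of the brittle limit jumps by the
factor $(a(\frac\pi2)/a(0))^{1/2}$. Saturation is slow, however: for $\beta=0.2$,
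the quantity $\pi^{-1}\beta\log k$ reaches $\frac\pi2$ only at
$k\approx5\cdot10^{10}$. This is the reason for including finite $\gamma$.
\end{remark}

\begin{remark}[Scope]
The result is global in time and includes unstable growth and the disappearance of
glued intervals. It is restricted to the plane, to a straight interface, and to the
quasistatic elastic model. Assumption \eqref{Z0} keeps the adhesive away from the
corners of the bodies. We do not claim that Griffith solutions are unique.
\end{remark}

\section{Local analysis at a crack tip}\label{sec-tip}

In this section, constants depend on upper bounds for $(1-|\beta|)^{-1}$ and $q$,
and $0\le z\le1$. With a harmonic $V$ we associate the holomorphic functions
\[
F_\alpha:=\partial_xV_\alpha-i\partial_yV_\alpha\quad(\alpha=\rt,\rn),\qquad
\Psi_\rt:=F_\rt+i\beta F_\rn,\qquad \Psi_\rn:=F_\rn-i\beta F_\rt,\qquad
Q:=F_\rt^2+F_\rn^2 .
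\]
They satisfy
\begin{equation}\label{alg}
(1{-}\beta^2)F_\rt=\Psi_\rt-i\beta\Psi_\rn,\qquad
(1{-}\beta^2)F_\rn=\Psi_\rn+i\beta\Psi_\rt,\qquad
(1{-}\beta^2)Q=\Psi_\rt^2+\Psi_\rn^2 .
\end{equation}
On the axis $\IM\Psi_\alpha=-\sigma_\alpha$, and therefore
\begin{equation}\label{axis}
(1{-}\beta^2)v_\rt'=\RE\Psi_\rt-\beta\sigma_\rn,\quad
(1{-}\beta^2)v_\rn'=\RE\Psi_\rn+\beta\sigma_\rt,\quad
(1{-}\beta^2)\partial_yV_\rn=\sigma_\rn-\beta\RE\Psi_\rt .
\end{equation}
We can write $\Psi_\alpha=\partial_xY_\alpha-i\partial_yY_\alpha$ with a harmonic
$Y_\alpha\in H^1$ whose Neumann datum is $\partial_yY_\alpha=\sigma_\alpha$. Suppose
that $\sigma_\alpha\in L^\nu(-R,R)$ with $2\le\nu<\infty$. Subtracting a
single-layer potential and reflecting, we get
\begin{equation}\label{cauchy}
\Psi_\alpha(\zeta)=\frac1\pi\int_{-R}^R\frac{\sigma_\alpha(\xi)}{\zeta-\xi}\,\dd\xi
+E_\alpha(\zeta),\qquad
\|E_\alpha\|_{L^2(B_R)}\le C_R\big(\|\nabla V\|_{L^2}+\|\sigma_\alpha\|_{L^2}\big),
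\end{equation}
with $E_\alpha$ holomorphic in $B_R$. By M.~Riesz's theorem, the restrictions of
$\Psi_\alpha$ to horizontal segments then converge in $L^\nu_{\rm loc}$ to its
boundary values. We shall use that a holomorphic function with real boundary values,
attained in $L^1_{\rm loc}$, continues across the axis by reflection.

\begin{lemma}[Regularity and compactness]\label{lem-reg}
Let $V\in H^1(B_2^+)$ solve \eqref{local}, and let $2\le\nu<\infty$. Then $F$ attains
its boundary values in $L^\nu(-1,1)$, and
\begin{gather}
\|V\|_{W^{1,\nu}(B_1^+)}+\|v\|_{W^{1,\nu}(-1,1)}+\|p\|_{L^\nu(-1,1)}
\le C_\nu\|V\|_{H^1(B_2^+)},\nonumber\\
0\le p\le|\beta\RE\Psi_\rt|+C\|V\|_{H^1(B_2^+)}\quad\text{a.e.\ on }(-1,1).\label{LS}
\end{gather}
If solutions $V_k$ converge weakly in $H^1(B_2^+)$ and their data $\beta_k,q_k,z_k$
converge ($z_k$ weakly*), then $V_k$ converges in $H^1(B_1^+)$ and in
$C^{1/2}(\overline{B_1^+})$ to a solution for the limit data.
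\end{lemma}

\begin{proof}
Since $\sigma_\rt=zq_\rt v_\rt\in L^\nu$, formula \eqref{cauchy} controls $\Psi_\rt$
in $L^\nu$ on smaller half-discs and their diameters. Next we prove \eqref{LS},
which is an inequality of Lewy--Stampacchia type \cite{LS}. The negative part of
$V_\rn$, extended by zero, is subharmonic in $B_2$, hence bounded in $B_{7/4}$.
Comparison with the harmonic measure of the arc shows that $U:=V_\rn+My>0$ in
$B_{3/2}^+$, for some $M\le C\|V\|_{H^1}$ (we may assume $V\neq0$).

Let $0\le\phi\in C_c^\infty(B_{3/2})$ and $\phi_\epsilon:=\phi(1-U/\epsilon)^+$. On
the axis $0\le\phi-\phi_\epsilon\le\phi v_\rn/\epsilon$, so $\langle
p,\phi\rangle=\langle p,\phi_\epsilon\rangle$. By the last identity in \eqref{axis},
\[
\langle p,\phi\rangle=\int_\R\big(zq_\rn v_\rn-\beta\RE\Psi_\rt+(1{-}\beta^2)M\big)
\phi_\epsilon\,\dd x+(1{-}\beta^2)\int_{y>0}\nabla U\cdot\nabla\phi_\epsilon .
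\]
The last integral is at most $\int(1-U/\epsilon)^+\nabla U\cdot\nabla\phi$, which
tends to $0$ with $\epsilon$. Also $v_\rn\phi_\epsilon\le\epsilon\phi$. This proves
\eqref{LS} on $(-\frac32,\frac32)$. Thus $\sigma_\rn\in L^\nu$ there, and
\eqref{cauchy} and \eqref{alg} give the estimate.

For a sequence, the estimate with $\nu>4$ and the interior convergence of harmonic
functions give the strong convergences. The pressures converge weakly in $L^2$, so
\eqref{local} passes to the limit.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem-uniq}
Let $W^1,W^2$ solve \eqref{local} in the upper half-plane with the same data, where
$q_\rt,q_\rn>0$ and $z\not\equiv0$. If $\nabla(W^1-W^2)\in L^2$, then $W^1=W^2$.
\end{lemma}

\begin{proof}
Let $U=W^1-W^2$ and $\eta_R:=\min\{1,(2-\log|\zeta|/\log R)^+\}$. We test
\eqref{weak} by $\eta_R^2U$. As $(p^1-p^2)U_\rn\le0$, we get
\[
(1-|\beta|)\int_{y>0}\eta_R^2|\nabla U|^2+\int_\R\eta_R^2\,zqU\cdot U\,\dd x
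\le C\int_{|\zeta|>R}|\nabla U|\frac{|U|}{|\zeta|\log|\zeta|}.
\]
By Hardy's inequality, $U/(|\zeta|\log|\zeta|)$ is square integrable on
$\{|\zeta|>2\}$. So the right-hand side tends to $0$ as $R\to\infty$, and $U=0$.
\end{proof}

From now on
\[
H(\zeta):=\IM\sqrt\zeta,\qquad \ell(x):=1+\big|\log|x|\big| .
\]
The function $H$ vanishes on the positive half-axis and equals $\sqrt{|x|}$ on the
negative one. Its complex gradient $\partial_xH-i\partial_yH$ is $-\frac
i2\zeta^{-1/2}$.

\begin{lemma}[The profile at an adhesive tip]\label{lem-prof}
There is a harmonic function $\Pi$ in the upper half-plane with
$\partial_y\Pi=1_{\{x>0\}}\Pi$ on the axis and $\nabla(\Pi-H)\in L^2$. Its trace
$\varpi$ is positive and satisfies
\[
\varpi(0)^2=\tfrac\pi4,\qquad
\varpi'\le-c_R\,\ell\ \text{ on }[-R,R]\setminus\{0\},\ \text{ with $c_R>0$ for
every }R .
\]
\end{lemma}

\begin{proof}
Let $X$ be the Hilbert space of functions on the half-plane with gradient in $L^2$
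and trace in $L^2(0,\infty)$. The function $\Xi=\frac12\min\{1,|\zeta|^{-1/2}\}$ has
a finite Dirichlet integral. By the Lax--Milgram lemma there is $U\in\Xi+X$ with
\[
\int_{y>0}\nabla U\cdot\nabla\phi+\int_0^\infty\big(U-\tfrac12x^{-1/2}\big)\phi\,
\dd x=0\qquad\text{for all }\phi\in X .
\]
Then $\Pi:=H+U$ solves the boundary-value problem. Testing by the negative part of
$U$, which lies in $X$, gives $U\ge0$. Hence $\Pi\ge0$.

For $\theta>0$ let $U_\theta:=\Pi(\cdot+\theta)-\Pi$. Then $\nabla U_\theta\in L^2$,
and $\partial_yU_\theta\ge1_{\{x>0\}}U_\theta$ on the axis because $\Pi\geq0$.
Testing by $\eta_R^2U_\theta^+$ as in Lemma~\ref{lem-uniq} gives $U_\theta\le0$. So
$\partial_x\Pi\le0$, and $\partial_x\Pi\not\equiv0$ because $\partial_xH\notin L^2$.
Away from the origin, $\partial_x\Pi$ is smooth up to the axis and satisfies the
same boundary condition as $\Pi$. The strong maximum principle and Hopf's lemma give
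$\varpi'<0$ on $\R\setminus\{0\}$. In particular $\varpi>0$. Moreover
$\varpi(+\infty)=0$, since $\varpi-\Xi\in L^2(0,\infty)$. By \eqref{cauchy},
$\varpi$ is H\"older continuous, and then $\varpi'-\pi^{-1}\varpi(0)\log|x|$ is
continuous. This proves the bound for $\varpi'$.

Finally, let $F=\partial_x\Pi-i\partial_y\Pi$. On the axis $\IM
F^2=-1_{\{x>0\}}(\varpi^2)'$. Choose radii $R\to\infty$ for which the integral of
$|\nabla U|^2$ over the half-circle $C_R$, oriented counterclockwise, tends to $0$.
Then $\int_{C_R}F^2\dd\zeta\to-i\pi/4$. Cauchy's theorem in $B_R^+$ gives
$\varpi(0)^2-\varpi(R)^2\to\pi/4$.
\end{proof}

Suppose that $K\in\R^2$ satisfies
\begin{equation}\label{adm}
K_\rn\ge0,\qquad\beta K_\rn=0,\qquad\beta K_\rt\ge0 .
\end{equation}
Then the function $W^K$ with components
\begin{equation}\label{WK}
W^K_\alpha(\zeta):=K_\alpha q_\alpha^{-1/2}\Pi(q_\alpha\zeta)
\end{equation}
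solves \eqref{local} with $z=1_{\{x>0\}}$ and $p=-\beta\partial_xW^K_\rt\ge0$. It
also satisfies $\nabla(W^K-KH)\in L^2$.

We turn to a perfect bond. A \emph{tip field} in $B_R^+$ is a harmonic $V\in
H^1(B_R^+)$ that vanishes on $(0,R)$ and solves \eqref{local} with $z=0$ along
$(-R,0)$. This notion is invariant under $V\mapsto r^{-1/2}V(r\,\cdot)$, so we take
$R=1$.

\begin{lemma}[Sharp growth]\label{lem-growth}
For a tip field, $\zeta Q$ extends holomorphically to $B_1$, and $\Psi_\rt$ extends
holomorphically across $(-1,0)$. Moreover,
\begin{equation}\label{growth}
|F(\zeta)|\le C\|V\|_{H^1(B_1^+)}|\zeta|^{-1/2}\qquad\text{in }B_{1/4}^+ .
\end{equation}
\end{lemma}

\begin{proof}
Let $\|V\|_{H^1}\le1$. Across $(0,1)$ the function $V$ continues by odd reflection,
and $F_\rt,F_\rn$ are imaginary there. On $(-1,0)$ we use Lemma~\ref{lem-reg}. We
have $\IM\Psi_\rt=0$ there, and
\[
\IM Q=-2v'\cdot\partial_yV=-2v'\cdot\sigma(V)=2pv_\rn'=0\quad\text{a.e.},
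\]
because $v_\rn'=0$ a.e.\ on $\{v_\rn=0\}$. By reflection, $\Psi_\rt$ is holomorphic
in the slit disc $B_1\setminus[0,1)$, and $Q$ is holomorphic in
$B_1\setminus\{0\}$. Since $Q\in L^1$, it has at most a simple pole, and $|\zeta
Q|\le M^2$ in $B_{3/4}$ with an absolute constant $M$. On both sides of the slit,
\[
|\Psi_\rt|^2=|F_\rt|^2+\beta^2|F_\rn|^2\le|Q| .
\]
The function $\Theta(\xi):=\xi\Psi_\rt(\xi^2)$ is holomorphic for $\xi\in B_1^+$,
with $\|\Theta\|_{L^2}\le C$. It is continuous up to the diameter except at $0$, and
$|\Theta|\le M$ on $(-\frac34,\frac34)\setminus\{0\}$. Hence $(|\Theta|-M)^+$,
extended by zero, is subharmonic in $B_{3/4}\setminus\{0\}$. By the mean-value
inequality, it is at most $C$ on $|\xi|=\frac12$, and it is $o(1/|\xi|)$ as
$\xi\to0$. This growth is below the critical one for a half-plane. The
Phragm\'en--Lindel\"of principle therefore gives $|\Theta|\le C$ in $B^+_{1/2}$.
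Thus $|\Psi_\rt|\le C|\zeta|^{-1/2}$ in $B_{1/4}^+$, and \eqref{alg} gives the same
bound for $\Psi_\rn$ and $F$.
\end{proof}

We put $g:=-4(\zeta Q)(0)$. Let $V_k\weakto V$ in $H^1(B_1^+)$, where the $V_k$ are
tip fields with parameters $\beta_k\to\beta\in(-1,1)$. Then $V$ is a tip field by
Lemma~\ref{lem-reg}. The convergence is uniform in $B_{1/4}^+$ by \eqref{growth},
and $g_k\to g$ by Vitali's theorem.

\begin{lemma}[Blow-up limits]\label{lem-blow}
\begin{itemize}
\item[(i)] For a tip field $V$ we have $r^{-1/2}V(r\,\cdot)\to KH$ as $r\to0$, where
$|K|^2=g$ and $K$ satisfies \eqref{adm}. If $\beta\ne0$ and $K\ne0$, then $v_\rn=0$
near the origin.
\item[(ii)] Let $V_k\weakto V$ as above, and let $K=|K|(\sin\psi,\cos\psi)$,
$|\psi|\le\frac\pi2$, belong to $V$. If $r_k\to0$ and
$\pi^{-1}\beta_k\log(1/r_k)\to\gamma\in[-\infty,\infty]$, then
$r_k^{-1/2}V_k(r_k\,\cdot)\to K^\gamma H$, where
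\begin{equation}\label{Kgamma}
K^\gamma:=|K|(\sin\psi^\gamma,\cos\psi^\gamma),\qquad
\psi^\gamma:=\max\{-\tfrac\pi2,\min\{\psi+\gamma,\tfrac\pi2\}\} .
\end{equation}
\end{itemize}
The convergence is locally uniform and in $H^1_{\rm loc}$ of the closed half-plane.
\end{lemma}

\begin{proof}
\emph{Step 1: a Liouville property.} For any $r_k\to0$, \eqref{growth} and dominated
convergence show that a subsequence of $r_k^{-1/2}V_k(r_k\,\cdot)$ converges in the
stated sense. The limit $\widehat V$ is a tip field in every half-disc, with
$|\widehat F|\le C|\zeta|^{-1/2}$ and $\widehat Q=-g/(4\zeta)$. We claim:
\begin{equation}\label{liouville}
\text{if $\beta=0$ or $\widehat v_\rn\equiv0$, then $\widehat V=\widehat KH$, where
$|\widehat K|^2=g$ and $\widehat K$ satisfies \eqref{adm}.}
\end{equation}
If $\widehat v_\rn\equiv0$, then $\widehat V_\rn\equiv0$ by odd reflection and
Liouville's theorem. So in both cases $\widehat F_\rt=\widehat\Psi_\rt$, which is
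real on the negative half-axis and imaginary on the positive one. Thus
$\zeta\widehat F_\rt^2$ extends to a bounded entire function and is constant. Then
$\zeta\widehat F_\rn^2=\zeta\widehat Q-\zeta\widehat F_\rt^2$ is constant too. As
$\widehat F$ is imaginary on $(0,\infty)$, we obtain $\widehat F=-\frac i2\widehat
K\zeta^{-1/2}$ with real $\widehat K$. The signs follow from $\widehat v_\rn\ge0$
and $\widehat p=\frac\beta2\widehat K_\rt|x|^{-1/2}\ge0$.

\emph{Step 2: stress-intensity factors at scale $r$.} For a tip field and
$r<\frac14$, put
\[
K(r):=\frac{v(-r)}{\sqrt r},\qquad
M(r):=\frac2\pi\RE\int_{C_r}\zeta^{-1/2}F\,\dd\zeta
+\frac{2\beta}\pi\big(K_\rn(r),-K_\rt(r)\big).
\]
Both are bounded, by \eqref{growth}. For $V=\widehat KH$, both $K(r)$ and the first
term of $M(r)$ equal $\widehat K$. We integrate $\zeta^{-1/2}F$ around the
half-annulus $r_1<|\zeta|<r_2$. Its real part is $0$ on the positive half-axis and
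$-|x|^{-1/2}\partial_yV$ on the negative one. On the latter,
$\partial_yV_\rt=\beta v_\rn'$ and $\partial_yV_\rn=-\beta v_\rt'-p$. Moreover,
\[
\int_{-r_2}^{-r_1}|x|^{-1/2}v'\,\dd x
=K(r_1)-K(r_2)-\frac12\int_{r_1}^{r_2}K(r)\frac{\dd r}r .
\]
Since $p\ge0$, we arrive at
\begin{equation}\label{rot}
M_\rt(r_1)-M_\rt(r_2)=\frac\beta\pi\int_{r_1}^{r_2}K_\rn(r)\frac{\dd r}r,\qquad
M_\rn(r_1)-M_\rn(r_2)\ge-\frac\beta\pi\int_{r_1}^{r_2}K_\rt(r)\frac{\dd r}r .
\end{equation}

\emph{Step 3: proof of} (i). As $K_\rn(r)\ge0$, the function $M_\rt$ is monotone and
$M_\rt(0+)$ exists. If $\beta\ne0$, then $\int_0^{1/4}K_\rn(r)\,\dd r/r<\infty$, so
every blow-up limit of $V$ has $\widehat v_\rn\equiv0$. Thus \eqref{liouville}
applies for every $\beta$. It gives $\widehat K_\rt=M_\rt(0+)$ and $\widehat
K_\rn=(g-\widehat K_\rt^2)^{1/2}$, so the limit is unique.

Let $\beta\ne0$ and $K\ne0$. By \eqref{alg}, $\Psi_\rn^2$ continues across $(-1,0)$
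and is real there. By Vitali's theorem, $r\Psi_\rn^2(-r)\to-\beta^2K_\rt^2/4<0$.
Hence $\Psi_\rn$ is imaginary and nonzero a.e.\ on some interval $(-r_0,0)$. There
$p=\IM\Psi_\rn\ne0$, and so $v_\rn=0$.

\emph{Step 4: proof of} (ii) \emph{for $\beta\ne0$.} In this case $K^\gamma=K$. By
(i), $M_{k,\rt}(0+)=\operatorname{sign}(\beta)\sqrt{g_k}\to M_\rt(0+)$. Also
$M_k(\rho)\to M(\rho)$ for fixed $\rho$. So \eqref{rot} gives
\[
\lim_{\rho\to0}\lim_{k\to\infty}\int_0^\rho K_{k,\rn}(r)\frac{\dd r}r=0 .
\]
Every blow-up limit therefore has $\widehat v_\rn\equiv0$, and by \eqref{liouville}
it equals $KH$.

\emph{Step 5: proof of} (ii) \emph{for $\beta=0$.} Now \eqref{liouville} applies to
all sequences of radii tending to $0$. Hence, for any $\rho_k\to0$,
\begin{equation}\label{unif}
\sup_{0<r\le\rho_k}\Big(|M_k(r)-K_k(r)|+\big||K_k(r)|^2-g\big|\Big)\to0 .
\end{equation}
It remains to show that $M_{k,\rt}(r_k)\to\sqrt g\sin\psi^\gamma$, and we may assume
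$g>0$. Choose $\rho_k\ge r_k$ tending to $0$ so slowly that $M_k(\rho_k)\to K$ and
$\beta_k\log\rho_k\to0$. If $\gamma=0$, the claim follows at once from \eqref{rot}.
Changing the signs of $V_\rt$ and $\beta$ preserves tip fields, so it suffices to
treat $\gamma>0$. Then $\beta_k>0$ for large $k$.

Put $X_k(\theta):=M_{k,\rt}(\rho_ke^{-\pi\theta/\beta_k})$ for $\theta\ge0$. By
\eqref{rot}, these functions are nondecreasing and uniformly Lipschitz. Let $X$ be a
locally uniform cluster point. By \eqref{unif}, in the same variable $K_{k,\rn}$ and
$M_{k,\rn}$ tend to $Y:=(g-X^2)^{1/2}$. Thus \eqref{rot} yields
\[
X(0)=K_\rt,\qquad X'=Y,\qquad
Y(\theta_2)-Y(\theta_1)\ge-\int_{\theta_1}^{\theta_2}X\,\dd\theta
\quad(\theta_1<\theta_2).
\]
Write $X=\sqrt g\sin\vartheta$ with $|\vartheta|\le\frac\pi2$. Then $\vartheta$ is
continuous and nondecreasing, and $\vartheta'=1$ where $|\vartheta|<\frac\pi2$. The
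inequality forbids $\vartheta=-\frac\pi2$ on an interval. Hence
$\vartheta(\theta)=\min\{\psi+\theta,\frac\pi2\}$. The radius $r_k$ corresponds to
some $\theta_k\to\gamma$, which settles the case of finite $\gamma$. If
$\gamma=\infty$, then $X_k(\theta_k)\ge X_k(\pi)\to\sqrt g$ for large $k$, and
\eqref{unif} gives the opposite bound.
\end{proof}

\section{One step of the semi-implicit scheme}\label{sec-step}

We now return to the elastic bodies and assume \eqref{ass}. Comparison with
$\uD(t)$, which has no jump, shows that all equilibria considered below are bounded
in $H^1(\Omega{\setminus}\GC)$, and so is their energy.

\begin{lemma}[Convergence of equilibria]\label{lem-mosco}
Let $t_k\to t$ and $s_k\to s$ in $\mathcal S$, and let $Z_k\subset Z(s_k)$ be closed.
Suppose that $Z_k\supset[s_{k,j}^-,s_{k,j}^+]$ for large $k$ whenever $s_j^-<s_j^+$.
Then the adhesive equilibria $u_k$ for $(t_k,Z_k)$ converge strongly to $u(t,s)$,
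their energies tend to $\mathcal E(t,s)$, and the adhesive part of the energy tends
to $0$.
\end{lemma}

\begin{proof}
Since $k\int_{Z_k}|\JUMP{u_k}|^2$ is bounded, every weak cluster point is admissible
for the brittle problem. Next we approximate $u=u(t,s)$ in $H^1$ by functions
$\widetilde u\in\mathcal U(t)$ whose jump vanishes near $Z(s)$. Let $0\le\eta\le1$ be
a cut-off function, compactly supported in $\Omega$ and equal to $1$ near $Z_0$.
Replace $u$ by $(1-\eta)u+\eta u^M$, where $u^M$ is the componentwise truncation at a
large level $M$. This keeps the constraints and makes $u$ bounded near $Z_0$. Then
multiply by $1-\chi$, where $0\le\chi\le1$ equals $1$ near the points $s_j^\pm$ and
has small support and small $H^1$-norm. Such $\chi$ exist because points have zero
capacity.

For large $k$, the competitor $\widetilde u+\uD(t_k)-\uD(t)$ has no adhesive energy.
Hence $\limsup\Phi_k(t_k,u_k,1_{Z_k})\le\mathcal E(t,s)$. Lower semicontinuity,
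uniqueness of the minimizer and Korn's inequality give the assertions.
\end{proof}

The following proposition is the core of the argument. It assumes nothing about the
glued set outside one interval.

\begin{proposition}[Asymptotics along a glued interval]\label{prop-tip}
Let $t_k\to t$, and let $Z_k\subset Z_0$ be closed. Suppose that, for some $j$,
\[
Z_k\cap I_j^0=I_k=[s_k^-,s_k^+],\qquad s_k^\pm\to s^\pm,\qquad s^-<s^+ .
\]
Let the adhesive equilibria $u_k$ for $(t_k,Z_k)$ converge weakly to $u$. Then
$V[u](s^-+\cdot)$ is a tip field near the origin. Let $K$ be its factor from
Lemma~\ref{lem-blow}(i), and put $w_k(x):=\sqrt k\JUMP{u_k}(s_k^-+x/k)$.
\begin{itemize}
\item[(i)] $w_k$ converges locally uniformly to the trace $w$ of $W^{K^\gamma}$, given
by \eqref{WK} with $q=\bbA/m$. In particular,
\begin{equation}\label{tipvalue}
w(0)=\frac{\sqrt{\pi m}}2\,\bbA^{-1/2}K^\gamma,\qquad
d(w(0))=\frac{\pi m|K|^2/8}{a^\gamma(\psi)} .
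\end{equation}
\item[(ii)] If $x_k\in I_k$ and $k\operatorname{dist}(x_k,\partial I_k)\to\infty$,
then $\sqrt k\JUMP{u_k}(x_k)\to0$.
\item[(iii)] If $K\ne0$ and $R>0$, then $d(w_k)$ is strictly decreasing on $[0,R]$
for large $k$.
\end{itemize}
The same holds at $s^+$ after the reflection \eqref{mirror}.
\end{proposition}

\begin{proof}
\emph{Step 1: a perfect bond on $I_k$.} Let $\widehat u_k$ minimize
$\Phi^*:=\Phi_k(t_k,\cdot,1_{Z_k\setminus I_k})$ among all functions in $\mathcal
U(t_k)$ with zero jump on $I_k$. Then $\widehat V_k:=V[\widehat u_k]$ is bounded in
$H^1$. Near $s_k^-$, and near $s_k^+$ after reflection, it is a tip field in a
half-disc of fixed radius. It continues across the interior of $I_k$ by odd
reflection. Put $\delta(\zeta):=\operatorname{dist}(\zeta,\partial I_k)$.
Lemma~\ref{lem-growth} and interior estimates give
\begin{equation}\label{hatbounds}
|\nabla\widehat V_k|\le C\delta^{-1/2}\ \text{ within a fixed distance of }I_k,\qquad
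|\widehat\tau|+\delta|\widehat\tau'|\le C\delta^{-1/2}\ \text{ on }I_k,
\end{equation}
where $\widehat\tau$ is the traction of $\widehat u_k$. In particular $\widehat\tau$
is an $L^{3/2}$-function on a neighbourhood of $I_k$, with no mass at the tips.

Let $\phi\in H^1(\Omega{\setminus}\GC)$ equal $\uD(t_k)$ on $\GD$ and satisfy
$\JUMP\phi_\rn\ge0$ on $\GC\setminus I_k$. Then
\begin{equation}\label{VI}
\langle(\Phi^*)'(\widehat u_k),\phi-\widehat u_k\rangle
+\int_{I_k}\widehat\tau\cdot\JUMP\phi\,\dd x\ge0 .
\end{equation}
To see this, split $\phi-\widehat u_k$ by a cut-off function that equals $1$ near
$I_k$. For the part supported near $I_k$, use Green's formula and the Signorini
conditions on the adjacent cracks. For the other part, use minimality.

\emph{Step 2: an energy estimate.} Put $\chi:=\min\{1,(k\delta-1)^+\}$ and
\[
\xi:=k^{-1}\chi\,\bbA^{-1}(\widehat\tau_\rt,\widehat\tau_\rn^+)\ \text{ on }I_k,
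\qquad\xi:=0\ \text{ elsewhere},
\]
where $\widehat\tau_\rn^\pm$ are the positive and negative parts. Let
$\Xi(x,y):=\xi(x)(1-y/(c\delta(x)))^+$ in $\Omega_+$ and $\Xi:=0$ in $\Omega_-$, with
a small fixed $c>0$. By \eqref{hatbounds},
\[
\|\Xi\|_{H^1}^2\le Ck^{-2}\int_{1/k}^\infty\delta^{-2}\,\dd\delta\le C/k .
\]
Set $U:=u_k-\widehat u_k-\Xi$. We test the variational inequality for $u_k$ by
$\widehat u_k+\Xi$, test \eqref{VI} by $u_k-\Xi$, and add. The springs on
$Z_k\setminus I_k$ contribute a nonnegative term, which we drop. This gives
\[
\int\bbC_ke(U){:}e(U)+k\int_{I_k}\bbA\JUMP U\cdot\JUMP U
\le-\int\bbC_ke(\Xi){:}e(U)+\int_{I_k}(\widehat\tau-k\bbA\xi)\cdot\JUMP U .
\]
Here $\widehat\tau-k\bbA\xi=(1-\chi)\widehat\tau-\chi\widehat\tau_\rn^-\mathbf e_\rn$.
The second term contributes nonpositively, because $\JUMP U_\rn=\JUMP{u_k}_\rn\ge0$
where $\widehat\tau_\rn<0$. For the first term we use the trace and Poincar\'e
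inequalities in half-discs of radius $4/k$ about the tips. By scaling,
\[
\int_{I_k\cap\{\delta<2/k\}}\delta^{-1/2}|\JUMP U|\,\dd x
\le Ck^{-1/2}\big(\|\nabla U\|_{L^2}+k^{1/2}\|\JUMP U\|_{L^2(I_k)}\big).
\]
Korn's and Young's inequalities now yield
\begin{equation}\label{energy}
\|u_k-\widehat u_k\|_{H^1}^2+k\|\JUMP{u_k}-\xi\|_{L^2(I_k)}^2\le C/k .
\end{equation}
In particular $\widehat u_k\weakto u$. Thus the tip fields $\widehat
V_k(s_k^-+\cdot)$ converge weakly to $V[u](s^-+\cdot)$, which is therefore a tip
field.

\emph{Step 3: proof of} (i) \emph{and} (ii). For $x_k\in I_k$ let $W_k:=\sqrt
k\,V[u_k](x_k+\cdot/k)$ and $\widehat W_k:=\sqrt k\,\widehat V_k(x_k+\cdot/k)$. By
\eqref{energy} and Lemma~\ref{lem-trans}, $\nabla(W_k-\widehat W_k)$ is bounded in
$L^2$ of the whole rescaled domain. Since $\sqrt k|\xi|\le C$, \eqref{energy} also
bounds the trace of $W_k$ in $L^2$ on unit intervals in the rescaled $I_k$. Together
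with \eqref{hatbounds}, this bounds $W_k$ in $H^1_{\rm loc}$. By
Lemma~\ref{lem-reg}, a subsequence converges in $H^1_{\rm loc}$ and $C^{1/2}_{\rm
loc}$, up to the axis, to a solution $W$ of \eqref{local} with $q=\bbA/m$.

In the situation of (ii), we have $z\equiv1$ in the limit and $\nabla\widehat
W_k\to0$ locally. So $\nabla W\in L^2$, and $W=0$ by Lemma~\ref{lem-uniq}. For
$x_k=s_k^-$, we have $z=1_{\{x>0\}}$, and $\widehat W_k\to K^\gamma H$ by
Lemma~\ref{lem-blow}(ii). So $\nabla(W-K^\gamma H)\in L^2$. The vector $K^\gamma$
satisfies \eqref{adm}, and Lemma~\ref{lem-uniq} gives $W=W^{K^\gamma}$. Formula
\eqref{tipvalue} follows from $\varpi(0)^2=\pi/4$, which gives $\psi_{\rm
G}(w(0))=|\psi^\gamma|=\min\{|\psi+\gamma|,\frac\pi2\}$ when $K\neq0$.

\emph{Step 4: convergence of the derivatives.} Let $x_k=s_k^-$ and $K\ne0$. The
symbols $\Psi_k,Y_k,\sigma_k,p_k$ refer to $W_k$, and $o(1)$ is uniform on bounded
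intervals. We claim that, a.e.,
\begin{equation}\label{deriv}
w_{k,\rt}'=w_\rt'+o(1)\ell,\qquad w_{k,\rn}'\le w_\rn'+o(1)\ell .
\end{equation}
We have $\sigma_{k,\rt}=1_{\{x>0\}}q_{k,\rt}w_{k,\rt}$, and $w_k$ converges in
$C^{1/2}_{\rm loc}$. By \eqref{cauchy} and the H\"older estimate for the Hilbert
transform, $\RE\Psi_{k,\rt}-\pi^{-1}q_{k,\rt}w_{k,\rt}(0)\log|x|$ converges locally
uniformly to the same expression for $W$. Since $\beta W_\rn=0$, it follows that
\begin{equation}\label{Psi}
\RE\Psi_{k,\rt}=w_\rt'+o(1)\ell .
\end{equation}
We distinguish three cases.

\emph{Case $\beta\ne0$.} Then $W_\rn=0$ and $\beta K_\rt>0$. By \eqref{Psi} and
Lemma~\ref{lem-prof}, on a given bounded interval we have
$-\beta_k\RE\Psi_{k,\rt}\ge2c$ for some $c>0$ and all large $k$. So \eqref{axis}
gives $\partial_yW_{k,\rn}\ge2c$ a.e.\ where $w_{k,\rn}>0$. Consider the harmonic
function
\[
b:=c\big((x-x_0)^2-y^2+2y\big)
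\]
in the unit half-disc about $x_0$. On the diameter $b\ge0$ and $\partial_yb=2c$. On
the arc $b\ge c>W_{k,\rn}$ for large $k$. Testing by $(W_{k,\rn}-b)^+$ gives
$W_{k,\rn}\le b$, and so $w_{k,\rn}(x_0)=0$. Hence $w_{k,\rn}$ vanishes on any given
bounded interval for large $k$. By odd reflection, $\partial_yW_{k,\rn}=o(1)$ there.
Now \eqref{deriv} follows from \eqref{Psi} and
$w_{k,\rt}'=\RE\Psi_{k,\rt}-\beta_k\partial_yW_{k,\rn}$.

\emph{Case $\beta=0$, $K^\gamma_\rn>0$.} By \eqref{LS} and \eqref{Psi},
$|\sigma_{k,\rn}|\le C\ell$. As $\beta_k\to0$, the first identity in \eqref{axis}
gives the first part of \eqref{deriv}. On bounded intervals $w_{k,\rn}>0$ for large
$k$, so $p_k=0$ there. The argument for \eqref{Psi} then applies to $\Psi_{k,\rn}$,
and the second identity in \eqref{axis} gives the second part.

\emph{Case $\beta=0$, $K^\gamma_\rn=0$.} The first part follows as in the previous
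case. For the second, work in a fixed large half-disc. Let $\epsilon_k\to0$ bound
$|\beta_k\sigma_{k,\rt}|$ there, and for small $\theta>0$ put
\[
U_\theta:=\theta^{-1}\big(Y_{k,\rn}(\cdot+\theta)-Y_{k,\rn}\big)-\epsilon_k .
\]
On the axis $\partial_xY_{k,\rn}=(1-\beta_k^2)w_{k,\rn}'-\beta_k\sigma_{k,\rt}$. So
$U_\theta(x)>0$ implies $w_{k,\rn}(x+\theta)>w_{k,\rn}(x)\ge0$. At almost every such
point $p_k(x+\theta)=0$, and since $z$ is nondecreasing,
$\sigma_{k,\rn}(x+\theta)\ge\sigma_{k,\rn}(x)$. Thus $\partial_yU_\theta\ge0$ a.e.\
on the part of the axis where $U_\theta>0$. Consequently the even extension of
$U_\theta^+$ is subharmonic. By the mean-value inequality, in a smaller half-disc it
is bounded by $C\|\Psi_{k,\rn}\|_{L^2}$, uniformly in $\theta$. This norm tends to
$0$, because $W_\rn=0$ and $\beta=0$. Letting $\theta\to0$, we get $w_{k,\rn}'\le
o(1)$.

\emph{Step 5: proof of} (iii). By Lemma~\ref{lem-prof}, $|w_\alpha|'\le-c\,\ell
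|w_\alpha|$ on $(0,R]$ for some $c>0$. Either $w_\rt\equiv0$, or $w_{k,\rt}$ has the
sign of $w_\rt$ on $[0,R]$ for large $k$. In both cases \eqref{deriv} shows that
$\mathbf w_k:=(|w_{k,\rt}|,w_{k,\rn})$ satisfies, componentwise and a.e.,
\[
\mathbf w_k'\le-c\,\ell\,\mathbf w_k+o(1)\,\ell\,(1,1).
\]
The function $N$ of Remark~\ref{rem-ass} is monotone, $1$-homogeneous and Lipschitz.
Therefore
\[
(N\circ\mathbf w_k)'\le\big(-cN(\mathbf w_k)+o(1)\big)\ell\quad\text{a.e.\ on }(0,R).
\]
Since $K\ne0$, $N(\mathbf w_k)$ is bounded away from $0$ on $[0,R]$. So the
right-hand side is negative for large $k$.
\end{proof}

\begin{lemma}[No nucleation and no islands]\label{lem-step}
For every $\delta>0$ there is $k_\delta$ with the following property. Let $k\ge
k_\delta$ and $t\in[0,T]$. Let $Z\subset Z_0$ be closed, with $Z\cap
I_j^0=[s^-,s^+]$ and $s^+-s^-\ge\delta$. Let $u$ be the adhesive equilibrium for
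$(t,Z)$. Then
\[
\{x\in[s^-,s^+]:\ d(\sqrt k\JUMP u(x))\le1\}=[\widetilde s^-,\widetilde s^+],
\qquad\text{with }\ |\widetilde s^\pm-s^\pm|\le\delta/4 .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $k\to\infty$. A subsequence
satisfies the hypotheses of Proposition~\ref{prop-tip}. By (ii) there is $R$ such
that, for large $k$, the failure index is less than $1$ at all points of $I_k$ at
distance at least $R/k$ from both ends. Consider the segment of length $R/k$ next to
one end. If $K=0$ there, the index is less than $1$ on it by (i). If $K\ne0$, the
index decreases strictly with the distance from the end, by (iii). So the assertion
holds for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-K}]
By Lemma~\ref{lem-trans} and \eqref{mirror}, $V[u(t,s)]$ gives a tip field at each
active tip. Lemma~\ref{lem-blow}(i) yields the existence of $K_j^\pm$ and the
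assertions for $\beta\ne0$.

Take $\bbC_k=\bbC$, so that $K^\gamma=K$. Let $u_k(t,s)$ be the adhesive equilibrium
for $(t,Z(s))$ and $\mathcal E_k(t,s)$ its energy. We consider left ends, the right
ends being symmetric. By Lemma~\ref{lem-mosco} and \eqref{tipvalue},
\[
\sqrt k\JUMP{u_k(t_k,s_k)}(s_{k,j}^-)\to\tfrac12\sqrt{\pi m}\,\bbA^{-1/2}K_j^-(t,s)
\]
whenever $(t_k,s_k)\to(t,s)$ and the tip is active. Convergence along all convergent
sequences implies that the limit is continuous and that the convergence is locally
uniform.

Fix $k$, and move $s_j^-$ from $x_1$ to $x_2>x_1$. Let $v^1,v^2$ be the jumps of the
two equilibria. Using each as a competitor for the other, we find that $\mathcal E_k$
decreases by an amount between $\frac k2\int_{x_1}^{x_2}\bbA v^1\cdot v^1$ and $\frac
k2\int_{x_1}^{x_2}\bbA v^2\cdot v^2$. By Lemma~\ref{lem-reg} and uniqueness, the jump
depends continuously on $s$ in the uniform norm on $Z_0$. Hence
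$-\partial\mathcal E_k/\partial s_j^-=\frac k2\bbA\JUMP{u_k}\cdot\JUMP{u_k}(s_j^-)$.
This converges locally uniformly to $\frac{\pi m}8|K_j^-|^2$, while $\mathcal
E_k\to\mathcal E$. So \eqref{irwin} follows.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

We first show that the glued set is described by its tips and select a convergent
subsequence. Then we identify the limit of the failure index at a tip, and deduce
the two conditions of Definition~\ref{def-G} from it.

\medskip\noindent\textbf{Step 0: selection of convergent subsequences.}
Choose $\delta_k\to0$ so slowly that $k\ge k_{\delta_k}$ for large $k$, with
$k_\delta$ from Lemma~\ref{lem-step}. For the finitely many other $k$, take
$\delta_k>L$. We define $s_k^l$ by induction, starting from $s_k^0=s_0$. If the $j$-th
interval of $s_k^l$ is shorter than $\delta_k$, we leave it unchanged. Otherwise it
equals $Z_k^l\cap I_j^0$, by the induction hypothesis. Then $Z_k^{l+1}\cap I_j^0$ is
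an interval by Lemma~\ref{lem-step}, and we take it as the $j$-th interval of
$s_k^{l+1}$. This proves assertion (i).

Each coordinate of $(t_k^l,s_k^l)$ is monotone in $l$. The $l$-th node has the
parameter
\[
\vs_k^l=t_k^l+|s_k^l-s_0|_{\ell^1}\le T+L,\qquad\text{and}\qquad
\vs_k^{l+1}-\vs_k^l\le h_k+J\delta_k\to0 .
\]
The polygons are $1$-Lipschitz, so the Arzel\`a--Ascoli theorem applies. Fix a
subsequence along which they converge uniformly to $(t,s)$. Their lengths converge to
some $\vs_*$, and the limit satisfies Definition~\ref{def-G}(i) on $[0,\vs_*]$.

\medskip\noindent\textbf{Step 1: limit of the displacements and of the failure
index.} Let $\vs_k^{l_k}\to\vs$. By assertion (i), Lemma~\ref{lem-mosco} applies to
the nodes $l_k$. This proves assertion (iii). Now consider a tip that is active at
$\vs$. By \eqref{mirror} we may take it to be $s_j^-$. Let
\[
\mathcal D:=G_j^-/a^\gamma(\psi_j^-),\qquad\text{evaluated at }(t(\vs),s(\vs)).
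\]
By Proposition~\ref{prop-tip}(i) and \eqref{irwin},
\begin{equation}\label{limit-index}
d_k^{l_k}\big(s_{k,j}^{l_k,-}+x_k/k\big)\to\mathcal D\qquad\text{whenever
}\vs_k^{l_k}\to\vs\text{ and }x_k\to0 .
\end{equation}
This also holds along further subsequences. Arguing by contradiction, we obtain the
following for every $c>0$. There is $\epsilon>0$ such that, for large $k$ and all
nodes with $|\vs_k^l-\vs|<\epsilon$, the $j$-th interval is longer than $\delta_k$ and
\begin{equation}\label{near}
|d_k^l-\mathcal D|<c\qquad\text{on }\big[s_{k,j}^{l,-},\,s_{k,j}^{l,-}+\epsilon/k\big].
\end{equation}

\medskip\noindent\textbf{Step 2: activation.}
Let $\mathcal D<1$ and take $c=1-\mathcal D$. For the nodes in \eqref{near}, the
failure index at the tip is less than $1$. By \eqref{incr1} the tip belongs to
$Z_k^{l+1}$, so $s_{k,j}^{l+1,-}=s_{k,j}^{l,-}$. The steps in the parameter tend to
$0$, so the limit $s_j^-$ is constant on the $\epsilon/2$-neighbourhood of $\vs$. This
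is Definition~\ref{def-G}(ii).

\medskip\noindent\textbf{Step 3: stability.}
Let $\mathcal D>1$ and take $c=(\mathcal D-1)/2$. For the nodes in \eqref{near} and
large $k$, we have $d_k^l>1+h_k$ on a segment of length $\epsilon/k$ next to the tip.
By \eqref{incr1} this segment breaks, and by \eqref{incr2}
\[
t_k^{l+1}-t_k^l\le\frac{h_k}k\le\frac{h_k}\epsilon
\big(s_{k,j}^{l+1,-}-s_{k,j}^{l,-}\big).
\]
Summing over these nodes, we see that time increases by at most $h_kL/\epsilon\to0$.
Hence $t$ is constant on the $\epsilon/2$-neighbourhood of $\vs$. This is
Definition~\ref{def-G}(iii), and assertion (ii) is proved.

Finally, for fixed materials we have $\gamma=0$ if $\beta=0$, and $\gamma=\pm\infty$
otherwise. This gives the last statement of the theorem. \hfill$\Box$

\medskip\noindent\textbf{Step 4: proof of Corollary \ref{cor}.}
Fix $k$. The functions $z_h$ are nonincreasing in time, so Helly's principle gives the
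limit $z_k$. Let $t\in(0,T)$ be a continuity point of the monotone function
$\|z_k(\cdot)\|_{L^1}$; this excludes countably many times. If $h\to0$ and
$t^{l_h}\to t$, then $1_{Z^{l_h}}$ lies between $z_h(t+\epsilon)$ and
$z_h(t-\epsilon)$ for small $h$. So it converges weakly* to $z_k(t)$. Passing to the
limit in the minimum problem, we get $u^{l_h}\weakto u_k(t)$. By Lemma~\ref{lem-reg},
$d^{l_h}\to d_k(t,\cdot)$ uniformly on $Z_0$.

Thus $d^l$ is uniformly close to $d_k(t,\cdot)$ for all steps in a small time interval
around $t$, once $h$ is small. By \eqref{incr1}, a neighbourhood of a point with
$d_k(t,x)>1$ has been removed before the time $t$. A neighbourhood of a point with
$d_k(t,x)<1$ is not affected during that time interval. This is the stated form of
\eqref{flow}.

Let $\operatorname{dist}_*$ be a bounded metric for the weak* topology on the unit
ball of $L^\infty(\GC)$. For each $k$, dominated convergence provides an incremental
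evolution with accuracy $h_k\le1/k$ and
$\int_0^T\operatorname{dist}_*(z_{h_k}(t),z_k(t))\,\dd t\le1/k$. We apply
Theorem~\ref{th-main} to these evolutions. For all but countably many $t$, the
equation $t(\vs)=t$ has a unique solution, and then $z_{h_k}(t)\to1_{Z(s(\vs))}$ in
$L^1$. Along a further subsequence, $z_k(t)$ has the same weak* limit for a.a.\ $t$.
Since $0\le z_k\le1$ and the limit is a characteristic function, the convergence is
strong in $L^1$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AAKM} Y.A.~Antipov, O.~Avila-Pozos, S.T.~Kolaczkowski, A.B.~Movchan:
Mathematical model of delamination cracks on imperfect interfaces.
\emph{Int. J. Solids Struct.} 38 (2001), 6665--6697.

\bibitem{Aud} B.~Audoly: Asymptotic study of the interfacial crack with friction.
\emph{J. Mech. Phys. Solids} 48 (2000), 1851--1864.

\bibitem{Bue} H.F.~Bueckner: A novel principle for the computation of stress intensity
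factors. \emph{Z. Angew. Math. Mech.} 50 (1970), 529--546.

\bibitem{Com} M.~Comninou: The interface crack. \emph{J. Appl. Mech.} 44 (1977),
631--636.

\bibitem{EM} M.~Efendiev, A.~Mielke: On the rate-independent limit of systems with dry
friction and small viscosity. \emph{J. Convex Anal.} 13 (2006), 151--167.

\bibitem{Eng} A.H.~England: A crack between dissimilar media. \emph{J. Appl. Mech.} 32
(1965), 400--402.

\bibitem{HS} J.W.~Hutchinson, Z.~Suo: Mixed mode cracking in layered materials.
\emph{Adv. Appl. Mech.} 29 (1992), 63--191.

\bibitem{IKT} H.~Itou, V.A.~Kovtunenko, A.~Tani: The interface crack with Coulomb
friction between two bonded dissimilar elastic media. \emph{Appl. Math.} 56 (2011),
69--97.

\bibitem{KMZ} D.~Knees, A.~Mielke, C.~Zanini: On the inviscid limit of a model for
crack propagation. \emph{Math. Models Methods Appl. Sci.} 18 (2008), 1529--1569.

\bibitem{KPR} M.~Kru\v z\'\i k, C.G.~Panagiotopoulos, T.~Roub\'\i\v cek: Quasistatic
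adhesive contact delaminating in mixed mode and its numerical treatment.
\emph{Math. Mech. Solids} 20 (2015), 582--599; arXiv:1309.7150.

\bibitem{Len} S.~Lenci: Analysis of a crack at a weak interface. \emph{Int. J.
Fracture} 108 (2001), 275--290.

\bibitem{LS} H.~Lewy, G.~Stampacchia: On the regularity of the solution of a
variational inequality. \emph{Comm. Pure Appl. Math.} 22 (1969), 153--188.

\bibitem{Mus} N.I.~Muskhelishvili: \emph{Some Basic Problems of the Mathematical Theory
of Elasticity}. Noordhoff, Groningen, 1953.

\bibitem{NO} M.~Negri, C.~Ortner: Quasi-static crack propagation by Griffith's
criterion. \emph{Math. Models Methods Appl. Sci.} 18 (2008), 1895--1925.

\bibitem{PMR} C.G.~Panagiotopoulos, V.~Manti\v c, T.~Roub\'\i\v cek: Two
adhesive-contact models for quasistatic mixed-mode delamination problems.
arXiv:1511.08873.

\bibitem{Rice} J.R.~Rice: Elastic fracture mechanics concepts for interfacial cracks.
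\emph{J. Appl. Mech.} 55 (1988), 98--103.

\bibitem{Riva} F.~Riva: From cohesive to brittle debonding: the quasistatic framework.
arXiv:2512.12261.

\bibitem{RR} R.~Rossi, T.~Roub\'\i\v cek: Adhesive contact delaminating at mixed mode,
its thermodynamics and analysis. \emph{Interfaces Free Bound.} 15 (2013), 1--37;
arXiv:1110.2794.

\bibitem{RT} R.~Rossi, M.~Thomas: From adhesive to brittle delamination in
visco-elastodynamics. \emph{Math. Models Methods Appl. Sci.} 27 (2017), 1489--1546;
arXiv:1605.09566.

\bibitem{RSZ} T.~Roub\'\i\v cek, L.~Scardia, C.~Zanini: Quasistatic delamination
problem. \emph{Contin. Mech. Thermodyn.} 21 (2009), 223--235.

\bibitem{TMGP} L.~T\'avara, V.~Manti\v c, E.~Graciani, F.~Par\'\i s: BEM analysis of
crack onset and propagation along fiber--matrix interface under transverse tension using
a linear elastic--brittle interface model. \emph{Eng. Anal. Bound. Elem.} 35 (2011),
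207--222.

\bibitem{Wil} M.L.~Williams: The stresses around a fault or crack in dissimilar media.
\emph{Bull. Seismol. Soc. Amer.} 49 (1959), 199--204.

\end{thebibliography}

\end{document}
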